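\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\iso}{\cong}

\begin{document}
\title[Linking numbers and exotic symplectic structures]{Linking numbers and exotic symplectic structures on cotangent bundles of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
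\maketitle

\section{Introduction}

It is much easier to build Liouville manifolds from vanishing cycles than to decide when two of them are isomorphic. This paper deals with that problem for the family introduced by Maydanskiy and Seidel \cite{ms}. Their main theorem separates the standard cotangent bundles in the family from the nonstandard members, and they ask whether the latter all coincide, or whether infinitely many different structures occur. We show that there are infinitely many, for every sphere of odd dimension at least three.

Fix $m,n \geq 2$, and let $M_m$ be the $(A_m)$ Milnor fibre of dimension $2n$. A path $\delta$ joining two of $m+1$ marked points in the plane determines a Lagrangian sphere $S_\delta \subset M_m$ and a half-twist $t_\delta \in \mathit{Br}_{m+1}$. Let $(\delta_1,\dots,\delta_m)$ be the standard chain of paths, with half-twists $\sigma_i$. Write $E_\delta$ for the total space of the Lefschetz fibration with vanishing cycles $(S_{\delta_1},\dots,S_{\delta_m},S_\delta)$. By \cite[Theorem 1.3]{ms}, it is $T^*\!S^{n+1}$ for precisely $m(m+1)/2$ paths. For all other paths, the proof of that theorem shows that the last Lefschetz thimble has zero wrapped Floer cohomology with $\Z/2$ coefficients. That thimble is the cocore of the only critical handle, so symplectic cohomology vanishes as well \cite{bee}. Hence the method by which infinite families were distinguished in \cite{mclean,as} gives nothing here. Murphy and Siegel \cite{musi} detect non-flexible manifolds with zero symplectic cohomology by twisting the coefficients, but they use cohomology classes below the middle degree, which $E_\delta$ does not have. In the opposite direction, Casals and Murphy \cite{cm} proved that the simplest nonstandard $E_\delta$ is flexible.

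Our invariant comes from the monodromy braid $\beta_\delta = \sigma_1 \cdots \sigma_m t_\delta$. Its closure is a link with two components, and we write $\lk(\delta)$ for their linking number. Say that $\delta$ {\em has quasipositive components} if each of the two braids obtained by erasing one component is a product of conjugates of the generators $\sigma_i$. As examples, take $\delta(j) = \sigma_1^{-2j}(\delta_2)$ and $E_j = E_{\delta(j)}$, for $j \geq 0$.

\begin{lemma} \label{th:examples}
The Liouville manifold $E_j$ is independent of $m$. For $m = 2$, the path $\delta(j)$ has quasipositive components, and $\lk(\delta(j)) = 1-j$. If $n = 2$, or if $n$ and $j$ are both even, there is a diffeomorphism $E_j \iso T^*\!S^{n+1}$ which respects the homotopy classes of almost complex structures.
\end{lemma}

For even $n$, set $\nu(n) = |\pi_n(SO(n))| \cdot |\pi_{2n}(SO(n))|$. This number is finite, and $\nu(2) = 1$.

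\begin{theorem} \label{th:main}
Let $n$ be even. On the set of paths $\delta$ with quasipositive components for which $E_\delta$ lies in a given symplectomorphism class, $\lk(\delta)$ takes at most $\nu(n)$ values. If $n = 2$ and $E_\delta$ is symplectomorphic to $E_{\delta'}$, then $\lk(\delta) = \lk(\delta')$ as soon as one of the two paths has quasipositive components.
\end{theorem}

\begin{corollary} \label{th:infinite}
For every even $n \geq 2$ and every $m \geq 2$, the $E_\delta$ include infinitely many pairwise non-symplectomorphic structures on $T^*\!S^{n+1}$, all in the standard homotopy class of almost complex structures. At most one of those is flexible. For $n = 2$, no two of $E_0 = T^*\!S^3, E_1, E_2, \dots$ are symplectomorphic.
\end{corollary}

The idea is to change the filling. One can write $E_\delta$ as a hypersurface $x_1^2 + \cdots + x_n^2 = g(t,y)$, where $\{g = 0\}$ is an annulus bounded by the closed braid. If the components are quasipositive, the same link also bounds a pair of symplectic surfaces, which have $\lk(\delta)$ intersection points when counted with signs. This gives a singular filling of the contact boundary. A bundle of orthogonal complex structures over it has a symplectic resolution, whatever the signs are. We close up that resolution by a cap made from a second path $\delta'$, and find that associativity of the quantum product determines the signed number of singular points from the cap alone. Behind this lies Seidel's observation \cite{seidel-dehn} that a squared Dehn twist in dimension four becomes trivial after a non-exact deformation. That was applied to Lefschetz fibrations in \cite{harris,musi}, and Siegel \cite{siegel} found an algebraic analogue in higher dimensions; our resolution is a geometric substitute for the latter. Studying fillings through rational curves in a cap goes back to McDuff \cite{mcduff}.

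For odd $n$ the resolution argument breaks down, and we only have the following.

\begin{proposition} \label{th:all-n}
For every $n \geq 2$, the contact boundary of $E_1$ has a Liouville filling which contains a Lagrangian sphere, and $E_1$ is not Liouville isomorphic to a flexible Weinstein manifold.
\end{proposition}

When $n$ is odd, $E_1$ is not diffeomorphic to $T^*\!S^{n+1}$, so the question from \cite{ms} remains open for spheres of even dimension. We also do not obtain a complete classification for even $n$, and do not know whether $\nu(n)$ can be replaced by $1$.

The paper is organized as follows. Section \ref{sec:braids} describes the contact boundary in terms of braids. Sections \ref{sec:quadrics} and \ref{sec:resolution} introduce the singular fillings, their caps, and their resolutions, and Section \ref{sec:gluing} puts these together. The Gromov-Witten computation occupies Sections \ref{sec:curves} and \ref{sec:count}. The statements above are deduced in Section \ref{sec:examples}.

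\section{Braids and contact boundaries\label{sec:braids}}

Write $x \cdot x = x_1^2 + \cdots + x_n^2$. Let $g_t(y)$ be a family of monic polynomials of degree $r \geq 3$, depending smoothly on $t$ in the closed unit disc, and having simple roots for $|t| = 1$. These roots trace out a conjugacy class of braids $\beta$. With $\rho = |x|^2 + |y|^2$, consider
\begin{equation} \label{eq:w}
W = \{(x,y,t) \,:\, x \cdot x = g_t(y), \;\; \rho \leq R, \;\; |t| \leq 1\}, \qquad \lambda = \lambda_{x,y} + C\lambda_t,
\end{equation}
where $\lambda_{x,y}$ and $\lambda_t$ are the radial primitives of the standard symplectic forms. The interior of $W$ may be singular, and $d\lambda$ may degenerate there.

\begin{lemma} \label{th:boundary}
Take $R$ large, and then $C$ large. Near the faces $\rho = R$ and $|t| = 1$, $W$ is smooth, $d\lambda$ is symplectic, and the Liouville vector field points outwards. The contact manifold $Y_\beta$ obtained by rounding the corners depends only on the conjugacy class of $\beta$.
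\end{lemma}

\proof On the hypersurface we have $|x|^2 \geq |g_t(y)|$, hence $|y| = o(\sqrt{\rho})$. For large $\rho$, the fibrewise gradient of $x \cdot x - g_t(y)$ is bounded below by a multiple of $|x| + |y|^{r-1}$. The derivative of that function along the radial vector field in $(x,y)$ is $O(1+|y|^r)$, so the component of this vector field normal to the fibre is $o(\sqrt{\rho})$. The derivative in $t$-direction is $O(1+|y|^{r-1})$, so horizontal lifts of unit vectors are bounded.

As $C \rightarrow \infty$, $d\lambda$ becomes symplectic near both faces. Its Liouville vector field converges there to the fibrewise one, plus the horizontal lift of the radial Liouville field on the disc. This sum increases $|t|$, and it increases $\rho$ at the rate $(1-o(1))\rho$. All estimates are uniform in compact families of choices. Any two choices with conjugate braids can be connected by a path, so Gray's theorem gives the last statement. \qed

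A {\em branch value} is a point near which $g$ is holomorphic in $t$, and at which it crosses the smooth part of the discriminant transversally. A factorization of $\beta$ into half-twists gives a family $g$ which meets the discriminant only at branch values, one for each factor (compare \cite{rudolph}). In that case $t: W \rightarrow \C$ is an exact Lefschetz fibration with fibre $M_{r-1}$, whose vanishing cycles are the spheres associated to the half-twists; see \cite[Section 6]{ks} and \cite[Section 16]{seidel-book}. In particular, $Y_{\beta_\delta}$ is the contact boundary of $E_\delta$.

One can {\em stabilize} such a fibration by adding a marked point, together with a single vanishing cycle whose path joins it to one of the old points. This adds a cancelling pair of handles, hence does not change the total space. Its effect on the braid is a positive Markov stabilization, on a component of our choice. That preserves the linking number and quasipositivity of the components. For any finite set of paths, we may therefore assume that all components of all their braids have the same number $d \geq 2$ of strands.

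From here to the end of Section \ref{sec:count}, $n = 2k$ is even. $E_\delta$ is a ball with one $(n+1)$-handle, and its intersection form is skew, hence zero. Its boundary $Y$ is therefore simply-connected, with the homology of $S^n \times S^{n+1}$. Since $Y$ is an open book whose page is the Milnor fibre $M$, the map $H_n(M) \rightarrow H_n(Y) \iso \Z$ is onto.

\section{Quadric fibrations\label{sec:quadrics}}

Fix monic polynomials $g_1^\infty, g_2^\infty$ of degree $d$ whose product has simple roots. Given a stabilized $\beta_\delta$ and a large integer $e$, choose smooth families $g_{1,t}, g_{2,t}$ ($t \in \C$) of monic polynomials of degree $d$, such that:
\begin{enumerate}
\item[(G1)] Over the unit circle, the roots of $g_1g_2$ trace out $\beta_\delta$, and those of $g_i$ form its $i$-th component.
\item[(G2)] For large $|t|$, $g_{i,t}(y) = t^{de} g_i^\infty(t^{-e}y)$.
\item[(G3)] For $|t| \geq 1$, $g_1g_2$ has simple roots with finitely many exceptions, at each of which there is just one double root. Each exception is either a branch value of one $g_i$, near which both $g_i$ are holomorphic, or else a {\em nodal value}. The latter means that a root of $g_1$ meets a root of $g_2$, and that their difference has a transverse zero as a function of $t$.
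\end{enumerate}
If $\delta$ has quasipositive components, we require (G3) for all $t$. To find such families, construct $g_1$ and $g_2$ separately and then put them in general position. Outside the unit disc this is possible because (G2) describes the $e$-th power of the full twist, and any braid becomes positive when multiplied by a large such power. Inside the disc it is the quasipositivity assumption.

Give each nodal value the sign of the zero from (G3). The resultant of $g_1$ and $g_2$ has winding number $\lk(\delta)$ along the unit circle, and $d^2e$ along a large circle. Hence the signed number of nodal values is
\begin{equation} \label{eq:nodes}
d^2e - \lk(\delta) \;\text{ for $|t|>1$}, \qquad \lk(\delta) \;\text{ for $|t|<1$ (in the quasipositive case).}
\end{equation}

Let $B$ be the Hirzebruch surface which compactifies the $(t,y)$-plane, and has $(t^{-1},t^{-e}y)$ as coordinates near $t = \infty$. It contains the curves $f = \{t = \infty\}$ and $S = \{y = \infty\}$. The $g_i$ are smooth sections of $L = \OO(dS + def)$, and they equal $1$ along $S$, where $L$ is trivial. Let $\PP \rightarrow B$ be the bundle of lines in $\C^n \oplus L^{-1}$, with homogeneous coordinates $[x:x_0]$, and write $h = c_1(\OO(1))$. Equip $\C^{n+2}$ with the quadratic form $q(x,a,b) = x \cdot x - ab$, and set
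\[
\xi = (x, g_1x_0, g_2x_0): \OO(-1) \longrightarrow \C^{n+2}, \qquad X = \{q(\xi) = 0\} \subset \PP.
\]
$X$ contains the space \eqref{eq:w} for $g = g_1g_2$. We call $P = X \setminus \mathrm{int}(W)$ the {\em cap}. If $\delta$ does not have quasipositive components, only the cap will be used, and all statements about $X$ should be restricted to it.

The complement of the affine part of $X$ consists of three divisors: the fibre $X_\infty$ over $f$; the preimage $X_S = Q^{n-1} \times S$ of $S$; and $D = \{x_0 = 0\} = Q^{n-2} \times B$. Here $Q^j$ is the smooth projective quadric of dimension $j$. These divisors depend only on $g_i^\infty$ and $e$, and
\begin{equation} \label{eq:h}
h = [D] + d[X_S] + de[X_\infty].
\end{equation}

$X$ is smooth except at the zeros of $\xi$. We call those {\em nodes}; there is one over each nodal value. Near a node, $\xi$ is a system of smooth coordinates on $\PP$, whose orientation is given by the sign of the node, and it identifies $X$ with the cone $\{q = 0\}$. Use the real subspace $\R^{n+2} = \{x \in \R^n,\, b = -\bar{a}\}$, on which $q$ is positive. Away from the nodes, let $\EE$ be the orthogonal complement in $\R^{n+2}$ of the real and imaginary parts of $\xi$. This is an oriented vector bundle of rank $n$, and
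\begin{equation} \label{eq:stably}
\EE \oplus \OO(-1) \iso \R^{n+2}.
\end{equation}
The link of a node is the Stiefel manifold of orthonormal pairs in $\R^{n+2}$. Fixing the imaginary part of $\xi$ gives a sphere $\Sigma_i$ in the link of the $i$-th node. This is the vanishing cycle, and $\EE|\Sigma_i$ is its tangent bundle.

\begin{lemma} \label{th:bundle}
$H_n(Y)$ is generated by the sphere associated to any path from a root of $g_1$ to a root of $g_2$, and on that sphere $\EE$ is isomorphic to $TS^n$. Up to isomorphism, $Y$ carries at most $\nu(n)$ real vector bundles whose restriction to a generator of $\pi_n(Y)$ is $TS^n$.
\end{lemma}

\proof Deform $(g_1,g_2)$ so that the endpoints of a given path collide along it. If they are roots of different $g_i$, this produces a node, and the sphere becomes $\Sigma_i$. Otherwise, the sphere shrinks to a point at which $\xi \neq 0$, and $\EE$ is trivial on it. Hence the Euler class $\eu(\EE)$ maps $H_n(M)$ onto $2\Z$. It factors through $H_n(Y) \iso \Z$, which proves the first claim. For the second, $Y$ has the homotopy type of $S^n$ with cells of dimension $n+1$ and $2n+1$ attached. Extensions of a bundle over those cells are governed by $\pi_n(SO(n))$ and $\pi_{2n}(SO(n))$. These are finite, like all homotopy groups of a compact Lie group in positive even degrees. \qed

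\section{Resolving the nodes\label{sec:resolution}}

Let $Z = SO(n+2)/U(k+1)$ be one of the two families of maximal isotropic subspaces $\Lambda \subset (\C^{n+2},q)$, with an invariant K\"ahler form $\omega_Z$. Define
\[
\tilde{X} = \{(z,\Lambda) \in X \times Z \,:\, \xi(z) \in \Lambda\}, \qquad \pi: \tilde{X} \longrightarrow X.
\]
We mark preimages under $\pi$ by a tilde. Away from the nodes, $\pi$ is the bundle of positive orthogonal complex structures on $\EE$, with fibre $T = SO(n)/U(k)$. It carries the tautological complex vector bundle $\UU = \Lambda/\xi$, whose underlying oriented real bundle is $\pi^*\EE$. Over the $i$-th node, $\pi$ has a fibre $Z_i \iso Z$, and a neighbourhood of $Z_i$ is identified with one of the zero-section in the tautological bundle $\Lambda \rightarrow Z$. In particular, $\tilde{X}$ is smooth. Every $\Lambda$ contains a unique vector with prescribed imaginary part, which shows that $Z_i$ is isotopic to $\pi^{-1}(\Sigma_i)$. For $n = 2$, $T$ is a point, and $\pi$ is a small resolution.

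\begin{lemma} \label{th:submersion}
Except over the branch values, $t: \tilde{X} \rightarrow \C P^1$ is a submersion, whose fibres are complex submanifolds of $\PP \times Z$.
\end{lemma}

\proof The only issue is at points of $Z_i$. There, the derivative of $\xi$ with respect to $(x,y)$ has image $\C^n \oplus \C\cdot(\partial_y g_1,\partial_y g_2)$. Both roots are simple, so $q$ is nondegenerate on this hyperplane, which therefore cannot contain an isotropic subspace of dimension $k+1$. Hence the equation $\xi = 0 \bmod \Lambda$ is transverse even for fixed $t$. \qed

The complement of the affine chart $\C^{n+2} \subset \PP$ is the support of an ample divisor. By taking a regularized maximum of K\"ahler potentials and rescaling, one gets a K\"ahler form $\omega_{\PP}$ which is the standard flat form on a given compact subset of that chart. Choose it to be flat near $W$, and choose an area form $\omega_t$ on $\C P^1$ which is flat near the unit disc. Set $\omega = \omega_{\PP} + C\omega_t$. Near $W$, this is the form from \eqref{eq:w}, with the constant $C+1$.

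\begin{lemma} \label{th:symplectic}
If $C$ is large, $\omega$ is symplectic on the smooth part of $X$, and $\pi^*\omega + \epsilon\,\omega_Z$ is symplectic on $\tilde{X}$ for all $\epsilon \in (0,1]$.
\end{lemma}

\proof Near the fibres over branch values, both spaces are complex submanifolds. Remove neighbourhoods of those fibres. On the remaining compact part of $\tilde{X}$, unit tangent vectors of $\C P^1$ have lifts of length at most some $C_0$ in the K\"ahler metric of $\omega_{\PP} + \omega_Z$, by Lemma \ref{th:submersion}. The same bound holds a fortiori for $\omega_{\PP} + \epsilon\,\omega_Z$. Since the fibres are complex, their symplectic and Riemannian orthogonal complements agree, so the horizontal lift is the shortest one. On the horizontal lifts of an oriented orthonormal basis, our form is therefore at least $C - C_0^2$. The same argument applies to $X$ with $\epsilon = 0$. \qed

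The sign of the nodes has played no role here. This is where we use that $n$ is even: for odd $n$, the analogue of Lemma \ref{th:submersion} is false.

\section{Gluing\label{sec:gluing}}

Identify $\partial W$ with the contact boundary of $E_\delta$, using Lemma \ref{th:boundary}. Then $\EE$ defines a vector bundle on the end of $E_\delta$. We use primes for the objects associated to a second path $\delta'$, taking the same $d$, $e$ and $g_i^\infty$.

\begin{proposition} \label{th:invariance}
Suppose that $\delta$ has quasipositive components. Let $\psi: E_\delta \rightarrow E_{\delta'}$ be a symplectomorphism such that $\psi^*\EE' \iso \EE$ outside a compact subset. Then $\lk(\delta) = \lk(\delta')$.
\end{proposition}

The proof takes up this section and the next two. The reflection $x_1 \mapsto -x_1$ preserves the contact form on $\partial W$ and reverses the orientation of $\EE$. Hence we may assume that the isomorphism $\psi^*\EE' \iso \EE$ is oriented.

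Choose a Liouville domain $K \subset E_\delta$, with completion $E_\delta$, whose boundary is strictly contactomorphic to $\partial W$. After rescaling the cap $P'$ by a large constant, there is a similar domain $K' \subset E_{\delta'}$ which contains $\psi(K)$ in its interior, and whose boundary is strictly contactomorphic to $\partial P'$. The region $N = K' \setminus \mathrm{int}\,\psi(K)$ is a simply-connected $h$-cobordism, hence diffeomorphic to $Y \times [0,1]$. We get two closed spaces, symplectic away from their nodes:
\[
X_0 = W \cup P, \qquad X_1 = W \cup N \cup P'.
\]
Write $s_i$ for the signs of the nodes, and $s(X_0)$, $s(X_1)$ for their sums. By \eqref{eq:nodes},
\begin{equation} \label{eq:goal}
s(X_0) = d^2e, \qquad s(X_1) = d^2e + \lk(\delta) - \lk(\delta').
\end{equation}
It therefore suffices to show that $s(X_0) = s(X_1)$.

By assumption, $\EE$ and $\EE'$ fit together over $N$. Use the associated $T$-bundle $\tilde{N}$ to define $\pi: \tilde{X}_1 \rightarrow X_1$. Extend $\omega_Z$ over $\tilde{N}$ from either side, using the product structure. The two closed forms obtained in this way agree on each fibre $T$. They are also cohomologous. For $n \geq 4$ that holds because $H^2(\tilde{N};\R)$ injects into $H^2(T;\R)$, and for $n = 2$ because both represent the same multiple of $\eu(\EE)$. Cut off a primitive of their difference by a function on $N$. The outcome is a closed two-form $\eta$ on $\tilde{X}_1$, which is fibrewise symplectic over $N$ and equal to $\omega_Z$ elsewhere. By Lemma \ref{th:symplectic} and Thurston's argument for fibre bundles,
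\[
\omega_\epsilon = \pi^*\omega + \epsilon\,\eta
\]
is symplectic for small $\epsilon > 0$. On $\tilde{X}_0$ we use the same formula with $\eta = \omega_Z$.

From now on, $X$ stands for either $X_0$ or $X_1$. Both contain the divisors $X_\infty$, $X_S$, $D$, and we define $h$ by \eqref{eq:h}. Let $\tilde{U} \subset \tilde{X}$ be the complement of the preimages of those divisors, and $U \subset X$ the complement of the divisors and of the nodes.

\begin{lemma} \label{th:topology}
(i) $U$ is $(n-1)$-connected, and $H_n(Y) \rightarrow H_n(U)$ is an isomorphism.

(ii) $\tilde{U}$ has the homotopy type of a cell complex of dimension $\leq n+1+\dim_\R T$.

(iii) $H_2(\tilde{U}) \iso \Z$. Its generator $\ell$ with $\eta(\ell) > 0$ is the class of a line in $T$ if $n \geq 4$, and the class of each $Z_i$ if $n = 2$.
\end{lemma}

\proof Build up $U$ from a fibre $M$, which is a wedge of $n$-spheres. Each branch value attaches an $(n+1)$-cell. Each nodal value attaches the link along $\Sigma_i$, which amounts to cells of dimension $n+1$ and $2n+1$. Inserting $N$ does not change the homotopy type at that stage of the process. Hence $U$ is $(n-1)$-connected, and $H_n(U)$ is a quotient of $H_n(M)$, and thereby of $H_n(Y)$. It is infinite because $\eu(\EE)$ is nonzero on it. This proves (i).

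For $\tilde{U}$, one starts with a $T$-bundle over $M$. Branch values attach $T$-bundles over $(n+1)$-cells, and nodal values contribute nothing by Lemma \ref{th:submersion}. This proves (ii). Finally, the $Z_i$ have codimension $n+2 \geq 4$, so $H_2(\tilde{U}) = H_2(\pi^{-1}(U))$, and (iii) follows from (i). \qed

Fix a sphere $\Sigma_\infty \subset X_\infty \setminus (D \cup X_S)$ associated to a path from a root of $g_1^\infty$ to one of $g_2^\infty$. Orient $\Sigma_\infty$ and the $\Sigma_i$ so that $\EE$ has Euler number $2$ on them. They are all homologous by (i). Hence, if the $Z_i$ are given their complex orientations,
\begin{equation} \label{eq:zi}
[Z_i] = \pm [\pi^{-1}(\Sigma_\infty)] \in H_*(\tilde{X}),
\end{equation}
with a sign that depends only on $n$.

\section{Rational curves\label{sec:curves}}

We use genus zero Gromov-Witten invariants $\langle \cdots \rangle_A$ of $(\tilde{X},\omega_\epsilon)$ with rational coefficients \cite{fo,lt} (for $n = 2$, the semipositive theory of \cite{mcs} suffices). Write $(a \ast b)_A$ for the contribution of $A \in H_2(\tilde{X})$ to the quantum product. Besides associativity and the divisor axiom, we need two standard properties, valid for any tame almost complex structure $J$. First, an invariant vanishes if no stable map in the given class meets the supports of all the insertions. Secondly, if all stable maps meeting the support of one insertion are regular embedded spheres, the invariant is obtained by integrating over the ordinary moduli space.

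Near $\tilde{X}_\infty$, the manifold $\tilde{X}$ is a complex submanifold of $\PP \times Z$, and a product of $\tilde{X}_\infty$ with a disc. Along $\tilde{X}_S$ and $\tilde{D}$ its tangent spaces are complex, because the coefficients which are not holomorphic in $t$ appear in $\xi$ multiplied by $y^{-1}$ and by $x_0$. Choose $J$ to agree with the ambient complex structure near the first divisor and along the other two. Call a class $A$ {\em vertical} if $\tilde{X}_\infty \cdot A = \tilde{X}_S \cdot A = 0$. In that case, $h(A) = \tilde{D} \cdot A$.

\begin{lemma} \label{th:vertical}
(i) If a vertical class is a sum of classes of $J$-holomorphic spheres, each summand is vertical and intersects each component of $\tilde{D}$ nonnegatively.

(ii) A stable map in a vertical class which meets $\tilde{X}_\infty$ or $\tilde{X}_S$ is contained in that divisor, and lies over a single point of $B$.

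(iii) A stable map in a vertical class with $h(A) = 0$ has $A = j\ell$ for some integer $j \geq 0$. If it meets one of the three divisors, it is contracted by $\pi$.
\end{lemma}

\proof Apply positivity of intersections to the divisors in turn. Spheres inside $\tilde{X}_\infty$ have intersection number zero with it, so no summand intersects $\tilde{X}_\infty$ negatively, and all these numbers vanish. A summand inside $\tilde{X}_S$ then lies over a point of $S$, so it has intersection number zero with $\tilde{X}_S$. Hence all summands are vertical. A vertical sphere inside $\tilde{D}$ lies over a point of $B$, and intersects $\tilde{D}$ nonnegatively by \eqref{eq:h}. This proves (i).

If the total intersection number with a divisor is zero, each component of the stable map is therefore contained in it or disjoint from it, and by connectedness so is the whole map. That implies (ii), and the second part of (iii). A class which has intersection number zero with all components of the divisors comes from $H_2(\tilde{U})$, so the first part of (iii) follows from Lemma \ref{th:topology}(iii). \qed

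\section{Counting the nodes\label{sec:count}}

Suppose first that $n \geq 4$. Let $F$ be the class of a projective line in $X_\infty$ lying over a point of $B$, lifted to $\tilde{X}$ with constant $\Lambda$. It is vertical, with $h(F) = 1$ and $\eta(F) = 0$. By Lemma \ref{th:vertical}(ii), every stable map in class $F$ which meets $\tilde{X}_\infty$ or $\tilde{X}_S$ is a line with constant $\Lambda$.

\begin{lemma} \label{th:regular}
The lines in $\tilde{X}_\infty$ are regular. Hence, invariants in class $F$ with one insertion supported in $\tilde{X}_\infty$ can be computed inside that fibre, and are the same for $X_0$ and $X_1$.
\end{lemma}

\proof A line consists of a point $y \in f$, a subspace $\Lambda$, and a plane $\Pi \subset \C^n \oplus L^{-1}_y$ with $\xi(\Pi) \subset \Lambda$. The tangent bundle of $\PP \times Z$ has no $H^1$ on it. Therefore, regularity means that the variations of these data map onto $\mathrm{Hom}(\Pi,\C^{n+2}/\Lambda) = \mathrm{Hom}(\Pi,\Lambda^*)$.

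Varying the inclusion of $\Pi$ is sufficient, unless $\Lambda$ contains the vector $(0,g_1,-g_2)$ orthogonal to the image of $\xi$. That can happen only at a root of $g_1g_2$, where this vector is $\pm w$ for $w = (0,g_1,g_2)$. The remaining cokernel is then $\Pi^*$, by evaluation at $w$. Variations of $\Lambda$ are skew forms $\phi$ on $\Lambda$, and give the functionals $\phi(\xi(\cdot),w)$. These are all the functionals that vanish on the intersection of $\Pi$ with the $x_0$-axis. Varying $y$ gives a nonzero multiple of $x_0$, because the root is simple. Together, they span $\Pi^*$. \qed

The bundle $\UU \oplus \C$ extends over the $Z_i$, by identifying it with $\Lambda$ in such a way that the section $(0,1)$ becomes $\xi$. Denote the extension by $\VV$, and set $u = c_k(\VV)$. Away from the $Z_i$, this class is $\pi^*\eu(\EE)$. The zeros of the section show that $c_{k+1}(\VV) = \sum_i s_i \PD[Z_i]$. The underlying real bundle of $\VV$ is the pullback of a bundle on $X$, namely $\EE \oplus \R^2$ extended over the nodes by \eqref{eq:stably}. Let $p \in H^{2n}(X)$ be the $k$-th Pontryagin class of that bundle. The usual formula for $p_k$ in terms of Chern classes says that
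\begin{equation} \label{eq:square}
u^2 = \pi^*p + 2\sum_i s_i\, c_{k-1}(\VV)\,\PD[Z_i].
\end{equation}
On the smooth part of the cap, $p = (-1)^k h^n$ by \eqref{eq:stably}. The class $h^n$ integrates to $2d$ over $X_\infty$, and to zero over $X_S$ and $D$. Hence, by \eqref{eq:h},
\begin{equation} \label{eq:hp}
\textstyle\int_X h\,p = (-1)^k\, 2d^2e.
\end{equation}

\begin{lemma} \label{th:u}
(i) $hu$ is a multiple of $\PD[\pi^{-1}(\Sigma_\infty)]$.

(ii) $(u \ast u)_{j\ell} = 0$ for all $j > 0$.
\end{lemma}

\proof Let $P^\circ$ be the cap with small neighbourhoods of its nodes removed. By \eqref{eq:h}, $h\,\eu(\EE)$ is a class in $H^{n+2}(P^\circ,\partial P^\circ) \iso H_n(P^\circ)$. Its image in $H^{n+2}(P^\circ)$ is zero, by \eqref{eq:stably}. It therefore comes from $H_n(\partial P^\circ)$, and (i) follows from Lemma \ref{th:topology}(i).

Since $c_1(\ell) = n-2$, the class in (ii) has degree $2n - 2j(n-2) \leq 4 \leq n$. By Lemma \ref{th:topology}(ii) and Lefschetz duality, every homology class of dimension $\leq n$ is represented by a cycle $z$ in the union of the three divisors. Represent the two copies of $u$, near that union, by the zero-sets of two generic sections of $\EE$. These intersect in codimension $2n$ in $X$, so their intersection avoids $\pi(z)$. By Lemma \ref{th:vertical}(iii), a stable map in class $j\ell$ which meets $z$ lies in a fibre of $\pi$, hence cannot meet both zero-sets. \qed

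The subspaces $\Lambda$ containing a given isotropic plane form a compact complex submanifold $T' \subset Z$ (a point if $n = 4$). Set $\theta = [\omega_Z]^{\dim_\C T'}$ and $\vartheta = \int_{T'} \theta > 0$. Choose a line $I \subset Q^{n-2}$, and let $\Gamma \in H^*(\tilde{X})$ be the pushforward of $\theta$ from $\pi^{-1}(I \times B) \subset \tilde{D}$. Then $\Gamma h$ is the pushforward of $\theta$ from $\pi^{-1}(\{o\} \times B)$, for a point $o \in I$, and $\Gamma h^2 = 0$. By Lemma \ref{th:vertical}(i) and the divisor axiom, the coefficient of $F$ in $\int \Gamma \ast h \ast h \ast a$ is
\[
\Phi(a) = \langle \Gamma h, a \rangle_F + \langle \Gamma, ha \rangle_F.
\]

\begin{lemma} \label{th:wdvv}
$\Phi(u^2) = 0$.
\end{lemma}

\proof Consider the coefficient of $F$ in
\[
\textstyle\int (\Gamma \ast h \ast h) \ast (u \ast u) = \int \Gamma \ast (h \ast u) \ast (h \ast u).
\]
In each contribution, $F$ is split into vertical classes, one of which has $h = 1$, while the others are nonnegative multiples of $\ell$. On the left, $(\Gamma \ast h \ast h)_{j\ell} = 0$ for all $j \geq 0$, by the divisor axiom and because $\Gamma h^2 = 0$. In view of Lemma \ref{th:u}(ii), only $\Phi(u^2)$ remains.

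On the right, the divisor axiom leaves $\langle \Gamma,hu,hu \rangle_F$ and terms of the form $\langle \Gamma,hu,a \rangle_{j\ell}$. By Lemma \ref{th:u}(i), the two copies of $hu$ can be represented in $\tilde{X}_\infty$ and in a different fibre. The first term then vanishes by Lemma \ref{th:vertical}(ii). The others vanish by Lemma \ref{th:vertical}(iii), since $\Sigma_\infty$ is disjoint from $D$. \qed

\begin{lemma} \label{th:far}
For every $a \in H^{2n}(X;\Q)$, we have $\Phi(\pi^*a) = 2\vartheta \int_X h\,a$.
\end{lemma}

\proof $H^{2n}(X;\Q)$ is the second homology of the smooth part of $X$. Since $H_2(U) = 0$, its elements are detected by their intersection numbers with the three divisors. It is therefore spanned by a line in a smooth quadric fibre of $X_\infty$, together with the curves $\{o'\} \times f$ and $\{o'\} \times S$ in $D$. Choose $o' \in Q^{n-2}$ so that it is not orthogonal to $o$.

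For the last two curves, $ha = 0$. Any stable map in class $F$ meeting them is a line over a point of $B$, and no line in a quadric joins $o$ to $o'$. Hence $\Phi(\pi^*a) = 0$. For the first curve, $ha$ is the class of a point. In $Q^{n-1}$, exactly one line meets a given point and a general line, and the solution is transverse. Its lifts with constant $\Lambda$ are parametrized by $T'$. By Lemma \ref{th:regular}, each of the two terms in $\Phi(\pi^*a)$ is equal to $\vartheta$. \qed

\proof[Proof of Proposition \ref{th:invariance} for $n \geq 4$] By \eqref{eq:zi} and Lemma \ref{th:regular}, the number $c = 2\Phi(c_{k-1}(\VV)\PD[Z_i])$ is independent of $i$, and is the same for $X_0$ and $X_1$. Apply $\Phi$ to \eqref{eq:square}, and use \eqref{eq:hp} together with Lemmas \ref{th:wdvv} and \ref{th:far}. The result is
\[
0 = (-1)^k\, 4\vartheta\, d^2e + c\, s(X).
\]
The first term is nonzero, hence so is $c$. It follows that $s(X_0) = s(X_1)$. \qed

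Now suppose that $n = 2$. Then $\tilde{X}$ agrees with $X$ away from the nodes, $D$ has two components $D_\pm \iso B$, and $X_\infty$ is a conic bundle over $f$ with $2d$ singular fibres. We have $c_1(\ell) = 0$, so there is a Gromov-Witten invariant $n_\ell$ without insertions.

\begin{lemma} \label{th:small}
If $n = 2$ and $\epsilon$ is small, $n_\ell = s(X)$.
\end{lemma}

\proof Near each $Z_i$, let $J$ be the given complex structure on the fibres of $t$, and the lift of the complex structure of $\C$ on their symplectic complements. Away from the $Z_i$ the form $\omega$ is nondegenerate, and we can arrange that $J$ converges there as $\epsilon \rightarrow 0$. The area of $\ell$ is proportional to $\epsilon$. By the monotonicity lemma, a stable map in that class is therefore confined to a neighbourhood of one $Z_i$. On it, $t$ is holomorphic and hence constant, and then the same holds for $x$ and $y$. So the $Z_i$ are the only such maps.

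The normal Cauchy-Riemann operator of $Z_i$ is triangular, with the Dolbeault operators of $\OO(-2)$ and $\OO$ on the diagonal. Its regularity and sign are those of the induced real-linear map $H^0(\OO) \rightarrow H^1(\OO(-2))$, which is the first order obstruction to moving $Z_i$ into the neighbouring fibres. Near $Z_i$, the family of fibres is pulled back from the simultaneous resolution of the $(A_1)$ singularity \cite{atiyah}, by taking the difference of the two roots. For the simultaneous resolution, the obstruction map is a complex-linear isomorphism. Hence $Z_i$ is regular, with sign $s_i$. \qed

\proof[Proof of Proposition \ref{th:invariance} for $n = 2$] Consider vertical classes $A$ with $D_+ \cdot A = 1$ and $D_- \cdot A = 0$. Any two of them differ by a multiple of $\ell$, and $c_1(A) = 1$. Define $G_A \in H^2(\tilde{X};\Q)$ by $G_A(z) = \langle \PD(z) \rangle_A$.

The images of $H_2(X_\infty)$ and $H_2(X_S)$ span $H_2(\tilde{X};\Q)$. Indeed, they contain $\ell = \pm[\Sigma_\infty]$, and realize all possible intersection numbers with $X_\infty$, $X_S$, $D_\pm$. By Lemma \ref{th:vertical}(ii), no stable map in class $A$ meets $X_S$. Those which meet $X_\infty$ are the components of singular conics that intersect $D_+$. They have normal bundle $\OO(-1) \oplus \OO$, hence are regular. Up to sign, the difference of two of them is the class of the sphere over a path joining the corresponding roots. That class is zero for two roots of the same $g_i^\infty$, and $\pm\ell$ otherwise. So there are two classes $F_1$ and $F_2 = F_1 + \ell$ such that $G_A = 0$ for all other $A$. Write $G_i = G_{F_i}$. It vanishes on $X_S$, and on $X_\infty$ it is dual to the sum of the $d$ components in class $F_i$. In particular,
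\[
G_1(F_1) = G_2(F_2) = -1, \quad G_1(F_2) = G_2(F_1) = 0, \quad G_1(\ell) = -G_2(\ell) = 1.
\]

For $a,b \in H^2(\tilde{X})$, the divisor axiom gives
\[
(a \ast b)_A = a(A)\,b(A)\,G_A, \qquad (a \ast b)_\ell = a(\ell)\,b(\ell)\,n_\ell\,\PD(\ell).
\]
Take the coefficients of $F_1$ and $F_2$ in
\[
\textstyle\int (G_1 \ast G_1) \ast (G_2 \ast G_2) = \int (G_1 \ast G_2) \ast (G_1 \ast G_2).
\]
By Lemma \ref{th:vertical}, each contribution comes from one class $A$ as above and a nonnegative multiple of $\ell$. The right hand side gives zero, since $(G_1 \ast G_2)_A = 0$ for all such $A$. The left hand side gives $\int G_1G_2^2$ for $F_1$, and $\int G_1^2G_2 + n_\ell$ for $F_2$. Therefore,
\begin{equation} \label{eq:cubic}
n_\ell = -\textstyle\int G_1G_2(G_1+G_2).
\end{equation}

Since $G_1+G_2$ vanishes on $\ell$, it is a linear combination of the classes of $X_\infty$, $X_S$, $D_\pm$. The coefficients are determined by its restrictions to $X_\infty$ and $X_S$. Those restrictions, taken for each $G_i$, also determine $G_i|D_\pm$, because $H_2(B)$ is generated by $f$ and $S$. Hence the right hand side of \eqref{eq:cubic} is the same for $X_0$ and $X_1$. By Lemma \ref{th:small}, $s(X_0) = s(X_1)$. \qed

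\section{The examples\label{sec:examples}}

\proof[Proof of Lemma \ref{th:examples}] The path $\delta(j)$ lies in a neighbourhood of $\delta_1 \cup \delta_2$. The vanishing cycles belonging to $\delta_3,\dots,\delta_m$ are therefore successive stabilizations, and we may take $m = 2$. Then
\begin{equation} \label{eq:beta}
\beta_{\delta(j)} = \sigma_1\,(\sigma_2\sigma_1^{-2j}\sigma_2)\,\sigma_1^{2j}.
\end{equation}
The third strand is a component by itself, and it takes part in precisely the crossings inside the brackets. Erasing it leaves $\sigma_1^{2j+1}$, and the linking number is $(2-2j)/2$.

For the last statement, we use the corrigendum to \cite{ms}. It provides the desired diffeomorphism for all paths if $n = 2$. For larger even $n$, it does so for paths that can be moved to a standard one by an isotopy, with fixed endpoints, which crosses marked points an even number of times. One can move $\delta(j)$ to $\delta_2$ by $j$ such crossings. \qed

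\proof[Proof of Theorem \ref{th:main}] Take $\nu(n)+1$ paths with quasipositive components and symplectomorphic total spaces. Use the same $d$, $e$ and $g_i^\infty$ for all of them, and transport their bundles $\EE$ to the end of one total space. By Lemma \ref{th:bundle}, two of these bundles are isomorphic, and then Proposition \ref{th:invariance} says that the corresponding linking numbers agree. For $n = 2$, the same lemma shows that the condition on bundles in Proposition \ref{th:invariance} is automatically satisfied, which gives the second statement. \qed

\proof[Proof of Corollary \ref{th:infinite}] By Lemma \ref{th:examples} and Theorem \ref{th:main}, a symplectomorphism class contains at most $\nu(n)$ of the $E_j$. Those with even $j$ have the required topology. Flexible Weinstein structures on the same manifold, with homotopic almost complex structures, are symplectomorphic \cite[Chapter 14]{ce}. \qed

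\begin{remark}
The map $\psi$ was only used to produce the cobordism $N$, and a contactomorphism between the boundaries would do equally well. Hence Theorem \ref{th:main} and Corollary \ref{th:infinite} also distinguish the contact boundaries.
\end{remark}

\proof[Proof of Proposition \ref{th:all-n}] Using $\sigma_2\sigma_1\sigma_2^{-1} = \sigma_1^{-1}\sigma_2\sigma_1$ twice, one gets $\sigma_2^2\sigma_1\sigma_2^{-2} = \sigma_2\sigma_1^{-2}\sigma_2\sigma_1$. By \eqref{eq:beta}, it follows that
\[
\beta_{\delta(1)} = \sigma_1\,(\sigma_2^2\sigma_1\sigma_2^{-2})\,\sigma_1.
\]
This is a second factorization into half-twists, and by Section \ref{sec:braids} it gives another Liouville filling of the boundary of $E_1$ (multiple factorizations have been used in this way before, see \cite{bvhm,oba}). After a cyclic permutation, two consecutive vanishing cycles are equal, so the filling contains a Lagrangian sphere. Its symplectic cohomology is therefore nonzero \cite{viterbo}. Its first Chern class vanishes, and the boundary is simply-connected.

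On the other hand, the boundary of a flexible Weinstein domain of dimension at least six with $c_1 = 0$ is asymptotically dynamically convex \cite{lazarev}. If such a boundary is simply-connected, all its Liouville fillings with $c_1 = 0$ have zero symplectic cohomology \cite{zhou}. Liouville isomorphisms preserve the contact boundary, so $E_1$ is not isomorphic to a flexible manifold. \qed

\end{document}
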